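# A short proof of Bernstein–Szegő asymptotics for trace class Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a trace class perturbation of the free Jacobi matrix, the orthonormal polynomials are asymptotically sinusoidal on $(-1,1)$. The amplitude is given by the spectral density and the phase by Kreĭn's spectral shift function. We give a short proof of this theorem of Yafaev. A single positivity inequality shows that the perturbation determinant is an absolutely convergent product, both in the upper half-plane and on the cut. The proof needs no Volterra equation, no a priori bound on the polynomials and no boundary values of resolvents. It also gives an explicit error bound that depends only on the tail of the perturbation.

## 1. The theorem

Let $H$ be the Jacobi operator on $\ell^2(\mathbb Z_+)$ given by
$$He_n=a_{n-1}e_{n-1}+b_ne_n+a_ne_{n+1},\qquad a_n>0,\quad b_n\in\mathbb R,$$
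with $e_{-1}=0$ and $a_{-1}=\frac12$. Let $H_0$ be the operator with $a_n\equiv\frac12$ and $b_n\equiv0$. We assume throughout that
$$\rho_n:=\sum_{k\ge n}\big(|a_k-\tfrac12|+|b_k|\big)<\infty, \tag{1}$$
so that $V=H-H_0$ is trace class. Put
$$A_n=\prod_{0\le k<n}2a_k,\qquad A=\lim_{n\to\infty} A_n\in(0,\infty),\qquad \tau_n=2\sum_{k\ge n}\big(|1-4a_k^2|+|b_k|\big).$$
Then $\tau_n=O(\rho_n)$.

The polynomials $P_n(z)$ solve
$$a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=zu_n,\qquad n\ge0, \tag{2}$$
with $P_{-1}=0$ and $P_0=1$. Thus $e_n=P_n(H)e_0$, and the $P_n$ are orthonormal for the spectral measure $\mu$ of $H$ at $e_0$. For $H_0$ they are the Chebyshev polynomials of the second kind, and the measure is $d\mu_0=\frac2\pi\sqrt{1-\lambda^2}\,d\lambda$ on $(-1,1)$.

For $z\notin[-1,1]$ define $\zeta=\zeta(z)$ by
$$2z=\zeta+\zeta^{-1},\qquad|\zeta|<1.$$
For $z=\lambda=\cos\theta$ with $0<\theta<\pi$, take the boundary value from above, $\zeta=e^{-i\theta}$. On the convex set
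$$U=\{\operatorname{Im}z>0\}\cup(-1,1)$$
the function $\zeta$ is continuous, and
$$s:=\operatorname{Im}\zeta^{-1}>0 .$$
On $(-1,1)$ we have $s=\sin\theta$.

The perturbation determinant and the spectral shift function are
$$\Delta(z)=\det\big(I+V(H_0-z)^{-1}\big),\qquad \xi(\lambda)=\frac1\pi\lim_{\varepsilon\downarrow0}\arg\Delta(\lambda+i\varepsilon).$$
The branch of the argument is the one that tends to $0$ at infinity.

**Theorem.** *Assume (1).*

**(a)** *$\Delta$ extends from the upper half-plane to a continuous function on $U$ without zeros. In particular, $\xi$ exists everywhere on $(-1,1)$ and is continuous there.*

**(b)** *On $(-1,1)$ the measure $\mu$ is purely absolutely continuous, with the continuous positive density*
$$w(\lambda)=\frac2\pi\,\frac{A^2\sin\theta}{|\Delta(\lambda)|^2}.$$

**(c)** *For all $n\ge0$ and all $\lambda=\cos\theta$ with $\sin\theta>\tau_n$,*
$$\left|\sqrt{\tfrac\pi2\,w(\lambda)\sin\theta}\;P_n(\lambda)-\sin\big((n+1)\theta+\pi\xi(\lambda)\big)\right|\le\frac{\tau_n}{\sin\theta-\tau_n}.$$

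**(d)** *For $z\ne\pm1$, equation (2) has a unique solution $(f_n)_{n\ge-1}$ with $f_n=\zeta^n(1+O(\rho_n))$. The Jost function $\Omega:=\zeta f_{-1}$ equals $\Delta/A$.*

By (a)–(c), uniformly on compact subsets of $(-1,1)$,
$$P_n(\lambda)=\sqrt{\frac2\pi}\;w(\lambda)^{-1/2}(1-\lambda^2)^{-1/4}\sin\big((n+1)\arccos\lambda+\pi\xi(\lambda)\big)+O(\rho_n). \tag{3}$$
This is the main result of [Y], formula (1.9) there, with the stronger remainder noted in [Y, §5.4]. Nothing is assumed about the spectrum of $H$ outside $(-1,1)$.

Part (d) is not needed for (3). It converts (3) into the form stated in [Y, Theorem 2.5]:
$$P_n(\lambda)=\frac{|\Omega(\lambda)|}{\sin\theta}\,\sin\big((n+1)\theta+\arg\Omega(\lambda)\big)+O(\rho_n).$$

## 2. Earlier proofs and what is new

Under hypotheses on the weight, asymptotics of type (3) go back to Bernstein and Szegő [Sz, Chapter XII]. Under hypotheses on the coefficients, there are four main approaches.

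1. Nevai [N] and Máté, Nevai and Totik [MNT] work directly with the recurrence. They obtain the oscillating asymptotics with the amplitude in (3), and [MNT] covers convergent coefficients of bounded variation. Their argument on the interval is short, but it does not identify the phase with $\pi\xi$.

2. Geronimo and Case [GC] use coupled recursions for the polynomials and the Jost functions of truncated operators. Damanik and Simon give a concise account in [DS, Appendix A]. One first bounds the polynomials and then sums the increments of the Jost functions. Aptekarev and Geronimo [AG] follow a similar scheme for unbounded coefficients, obtaining the bound by Picard iteration.

3. Killip and Simon [KS, §2] continue $\Delta$ to the cut by trace ideal estimates. They prove the Jost–Pais identity $\Omega=\Delta/A$ and the formula in (b).

4. Yafaev [Y] solves a Volterra equation for the Jost solution and obtains $w$ from the boundary values of the Green function. He proves $\Omega=\Delta/A$ by computing the trace of a resolvent difference and the behaviour of $\Omega$ at infinity. See also his survey [Y2].

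Parts (a), (b), (d) and formula (3) are therefore known. The contribution of this paper is a simpler proof, together with the explicit bound (c), which I have not seen in this form.

The simplification concerns the phase. To identify it with $\pi\xi$, one must control $\Delta$ as $z$ approaches the cut, and this is where approaches 2–4 do their analytic work. We observe that the product argument of [MNT] on the interval works on all of $U$. An identity for imaginary parts on the interval becomes, off the interval, an inequality in the useful direction. This inequality gives convergence, boundary continuity, absence of zeros and the error bound at once.

| Task | In [Y] | Here |
|---|---|---|
| Continuity up to the cut, and the remainder | Volterra equation, solved by iteration | The lemma below |
| No zeros on the cut | Wronskians of Jost solutions | The same lemma |
| Identification of the phase | Trace identity, behaviour at infinity, truncation | Ratio of two finite determinants, truncation |
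| Density, and absence of a singular part | Green function and Stieltjes inversion | One norm identity |

Several ingredients are borrowed, and all are proved below.

- The functions $D_n$ and identity (6) are from [GC].
- Taking imaginary parts in Step 4 follows [N, MNT].
- Step 2 is a Schur complement computation of a known finite-rank identity. See [KS], and [LM] for a recent variant.
- Step 3 is an operator form of Nevai's weak-limit argument [N].
- The formula for $f_n$ in Section 4 is from [KS].

Besides the spectral theorem, we use two basic facts about determinants [S, Chapter 3].

**(F1)** If a bounded operator $K$ has range in a finite-dimensional subspace $E$, then $\det(I+K)=\det\big((I+K)|_E\big)$.

**(F2)** The map $K\mapsto\det(I+K)$ is Lipschitz in the trace norm on trace-norm bounded sets.

## 3. Proof of (a), (b) and (c)

Put $p_n=A_nP_n$. Then $p_{-1}=0$, $p_0=1$ and
$$p_{n+1}=2(z-b_n)p_n-4a_{n-1}^2p_{n-1}. \tag{4}$$
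Define
$$d_n=\zeta^{-1}p_n-4a_{n-1}^2p_{n-1},\qquad D_n=\zeta^{n+1}d_n. \tag{5}$$
Since $2z=\zeta+\zeta^{-1}$, equation (4) says that $p_{n+1}=d_n+(\zeta-2b_n)p_n$. Also $\zeta d_{n+1}=p_{n+1}-4a_n^2\zeta p_n$. Hence
$$D_0=1,\qquad D_{n+1}-D_n=c_n\zeta^{n+1}p_n,\qquad c_n:=(1-4a_n^2)\zeta-2b_n. \tag{6}$$
In particular, $D_n\equiv1$ for $H_0$.

**Lemma.** *On $U$ we have $s|p_n|\le|d_n|$ and $d_n\ne0$.*

*Proof.* Multiply (4) and the definition of $d_n$ by $\bar p_n$, and take imaginary parts:
$$\begin{aligned}
\operatorname{Im}(p_{n+1}\bar p_n)&=2(\operatorname{Im}z)\,|p_n|^2+4a_{n-1}^2\operatorname{Im}(p_n\bar p_{n-1}),\\
\operatorname{Im}(d_n\bar p_n)&=s\,|p_n|^2+4a_{n-1}^2\operatorname{Im}(p_n\bar p_{n-1}).
\end{aligned}$$
The first line gives $\operatorname{Im}(p_n\bar p_{n-1})\ge0$ by induction. The second then gives $|d_n||p_n|\ge s|p_n|^2$.

If $d_n=0$, then $p_n=0$, and so $p_{n-1}=0$ by (5). Running (4) backwards gives $p_0=0$, which is false. ∎

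**Step 1: a convergent product.** By (6) and the lemma, on $U$ we have
$$\frac{D_{n+1}}{D_n}=1+\varepsilon_n,\qquad \varepsilon_n=\frac{c_np_n}{d_n},\qquad|\varepsilon_n|\le\frac{|1-4a_n^2|+2|b_n|}{s}. \tag{7}$$
The factors $1+\varepsilon_n$ are continuous and have no zeros, and $\sum|\varepsilon_n|$ converges locally uniformly on $U$. Therefore $D_n$ converges locally uniformly on $U$ to
$$D=\prod_{k\ge0}(1+\varepsilon_k),$$
and $D$ is continuous and has no zeros.

**Step 2: the product is $\Delta$.** Let $z\notin[-1,1]$. Let $H_n$ have the coefficients $a_k,b_k$ for $k<n$ and the free coefficients for $k\ge n$. Then $V_n=H_n-H_0$ has range in $E=\operatorname{span}(e_0,\dots,e_n)$, and $\|V-V_n\|_1\le2\rho_n$.

Let $M$ be the upper left $(n+1)\times(n+1)$ block of $2(z-H_n)$, with its last diagonal entry $2z$ replaced by $2z-\zeta=\zeta^{-1}$. Define $M^0$ in the same way from $H_0$. By (4), the leading principal minor of $M$ of order $k\le n$ is $p_k$. Expansion along the last row gives
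$$\det M=d_n,\qquad \det M^0=\zeta^{-n-1}. \tag{8}$$

Extend $x\in E$ to $\tilde x\in\ell^2$ by setting $\tilde x_{n+j}=\zeta^jx_n$ for $j\ge1$. This tail solves the free recurrence, so
$$2(z-H_n)\tilde x=Mx,\qquad 2(z-H_0)\tilde x=M^0x.$$
Thus the operator $I+V_n(H_0-z)^{-1}=(H_n-z)(H_0-z)^{-1}$ maps $M^0x$ to $Mx$. By (F1) and (8),
$$\det\big(I+V_n(H_0-z)^{-1}\big)=\frac{\det M}{\det M^0}=D_n(z).$$
By (F2), $D_n\to\Delta$ locally uniformly off $[-1,1]$. Hence $D$ is the required extension of $\Delta$ to $U$. Since $U$ is convex and $D$ has no zeros, $\arg\Delta$ also extends continuously to $U$. This proves (a).

**Step 3: the density.** Let $\varphi$ be continuous with compact support in $(-1,1)$, and put $\psi=\zeta\varphi$. Extend both functions by zero to $\mathbb R$. On $(-1,1)$, (5) gives
$$|D_n|/A_n=|P_n-2a_{n-1}\zeta P_{n-1}|.$$
Since $e_n=P_n(H)e_0$, the spectral theorem yields
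$$\int|\varphi|^2\,\frac{|D_n|^2}{A_n^2}\,d\mu=\big\|\varphi(H)e_n-2a_{n-1}\psi(H)e_{n-1}\big\|^2. \tag{9}$$

The operator $g(H)-g(H_0)$ is compact for every polynomial $g$, and hence for every continuous $g$. Moreover, $e_n\to0$ weakly and $2a_{n-1}\to1$. So the right side of (9) differs by $o(1)$ from the same expression for $H_0$. By (9) applied to $H_0$, that expression equals $\int|\varphi|^2d\mu_0$.

Letting $n\to\infty$ gives
$$A^{-2}|\Delta|^2\,d\mu=d\mu_0\quad\text{on }(-1,1).$$
Since $\Delta$ is continuous and has no zeros there, this proves (b).

**Step 4: the asymptotics.** At $\lambda=\cos\theta$ the $p_n$ are real, so (5) gives
$$A_nP_n\sin\theta=\operatorname{Im}d_n=\operatorname{Im}\big(e^{i(n+1)\theta}D_n\big).$$
By (a), $\Delta=|\Delta|e^{i\pi\xi}$. By (b), $\sqrt{\frac\pi2w\sin\theta}=A\sin\theta/|\Delta|$. We obtain the exact formula
$$\sqrt{\tfrac\pi2w\sin\theta}\;P_n=\operatorname{Im}\Big(e^{i((n+1)\theta+\pi\xi)}\,T_n\Big),\qquad T_n=\frac{A\,D_n}{A_n\,\Delta}=\prod_{k\ge n}\frac{2a_k}{1+\varepsilon_k}. \tag{10}$$

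If $\sum|x_k|\le t<1$, then for any choice of signs
$$\Big|\prod(1+x_k)^{\pm1}-1\Big|\le\prod(1-|x_k|)^{-1}-1\le\frac t{1-t}. \tag{11}$$
By (7) and the inequality $|2a_k-1|\le|4a_k^2-1|$,
$$\sum_{k\ge n}\big(|2a_k-1|+|\varepsilon_k|\big)\le\frac{\tau_n}{\sin\theta}.$$
So $|T_n-1|\le\tau_n/(\sin\theta-\tau_n)$ whenever $\sin\theta>\tau_n$. Together with (10), this proves (c). ∎

## 4. Proof of (d)

Let a superscript $(k)$ refer to the Jacobi operator with coefficients $(a_{n+k},b_{n+k})_{n\ge0}$. The identity $\det M=d_n$ is algebraic, so it also holds on the cut. Expansion along the first row gives, for $n\ge2$,
$$d_n=2(z-b_0)\,d^{(1)}_{n-1}-4a_0^2\,d^{(2)}_{n-2}.$$
Apply this to $H^{(k)}$, multiply by $\zeta^{n+1}$ and let $n\to\infty$:
$$\Delta^{(k)}=2(z-b_k)\zeta\,\Delta^{(k+1)}-4a_k^2\zeta^2\,\Delta^{(k+2)}.$$
After multiplication by $\zeta^{k-1}A_k/(2A)$, this is equation (2) for the sequence
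$$f_k=\zeta^k\,\frac{A_k}{A}\,\Delta^{(k+1)},\qquad k\ge-1,$$
where $A_{-1}=1$.

We have $A_k/A=1+O(\rho_k)$. We also have $\Delta^{(k+1)}=1+O(\rho_k)$, by (7) and (11) on $U$ and by (F2) off $[-1,1]$. So $f$ has the required asymptotics, and $\zeta f_{-1}=\Delta/A$.

If $g$ is another such solution, the Wronskian $a_k(f_kg_{k+1}-f_{k+1}g_k)$ is constant and tends to zero. Hence $g$ is a multiple of $f$, and the normalization forces $g=f$. ∎

## 5. Complements

**The error bound.** The right side of (c) does not involve $a_k$ or $b_k$ for $k<n$. It tends to zero uniformly on $\{\sin\theta\ge\delta_n\}$ whenever $\tau_n/\delta_n\to0$, and these sets may exhaust $(-1,1)$.

The bound is sharp to first order. Take $a_k\equiv\frac12$, $b_2=b$ and all other $b_k=0$, with $n=1$ and $\lambda=0$. Then $\tau_1=2|b|$ and $P_1(0)=0$, and (6) gives $\Delta(0)=1+2ib$. The left side of (c) is $\tau_1/\sqrt{1+\tau_1^2}$ and the right side is $\tau_1/(1-\tau_1)$. Their ratio tends to $1$ as $b\to0$.

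**Outside the interval and at its ends.** The known growth asymptotics in these two regimes follow from the same identities. By (5),
$$\zeta^np_n=D_n+4a_{n-1}^2\zeta^2\cdot\zeta^{n-1}p_{n-1}.$$
Dividing by $A_n^2$ and iterating gives
$$\zeta^nP_n=A_n\sum_{k=0}^n\zeta^{2(n-k)}\,\frac{D_k}{A_k^2}. \tag{12}$$
Off $[-1,1]$ we have $|\zeta|<1$ and $D_k\to\Delta=A\Omega$. So, locally uniformly there,
$$\zeta^nP_n(z)\to\frac{\Omega(z)}{1-\zeta^2},$$
as in [KS] and [Y, Theorem 3.5].

Now suppose also that $\sum n\big(|a_n-\frac12|+|b_n|\big)<\infty$. Both $D_n$ and $\zeta^np_n$ are polynomials in $\zeta$. Let $m_n$ be the maximum of $|D_k|$ over $k\le n$ and $|\zeta|\le1$. By (6) and (12), on the closed unit disc,
$$|D_{n+1}-D_n|\le\gamma_nm_n,\qquad\gamma_n=C(n+1)\big(|1-4a_n^2|+2|b_n|\big),$$
with $C$ independent of $n$. Thus $m_{n+1}\le(1+\gamma_n)m_n$. Since $\sum\gamma_n<\infty$, the $m_n$ are bounded and $D_n$ converges uniformly on the closed disc. Hence $\Omega$ has limits at $z=\pm1$, and (12) at $\zeta=\pm1$ gives
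$$P_n(\pm1)=(\pm1)^n\,n\,\big(\Omega(\pm1)+o(1)\big),$$
which is [Y, Theorem 4.6].
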